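\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\lev}{lev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Falconer's distance problem for arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the continuum hypothesis there are subsets of $\R^d$ of Hausdorff dimension arbitrarily close to $d$ whose distance sets have dimension less than $1$. We prove that such sets cannot be constructed in ZFC. It is consistent that every $E\subset\R^d$ of dimension greater than $d^2/(2d-1)$, or greater than $5/4$ in the plane, has a distance set of dimension $1$. This follows from a general transfer theorem: in our model, every power-saving expansion estimate for products of two Frostman measures implies the corresponding dimension bound for arbitrary sets.
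\end{abstract}
\tableofcontents

\section{Introduction}

Lower bounds for the distance set $\Delta(E)=\{|x-y| : x,y\in E\}$ of a set $E\subset\R^d$, $d\ge2$, normally begin by placing a Frostman measure on $E$. They are therefore stated for compact or analytic sets. Falconer \cite{Fal85} proved for such sets that $\Delta(E)$ has positive length if $\dim_H E>(d+1)/2$, and a recent preprint \cite{OAI26} lowers the threshold to the conjectured value $d/2$.

For arbitrary sets the situation is different. Since $E$ lies in a locally Lipschitz image of $\Delta(E)\times S^{d-1}$, we always have
\begin{equation}\label{eq:trivial}
\dim_H\Delta(E)\ge \dim_H E-(d-1).
\end{equation}
Under the continuum hypothesis (CH) nothing more is true: equality occurs for every value of $\dim_HE$ in $[d-1,d]$ (Theorem~\ref{thm:CH}). This leaves the following problem.

\begin{question}\label{q}
Is CH needed for these examples? In particular, does ZFC prove that there are sets $E\subset\R^d$ of dimension arbitrarily close to $d$ with $\dim_H\Delta(E)<1$?
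\end{question}

We show that ZFC does not prove this. Thus the dimension form of Falconer's theorem, stated for all sets, is independent of ZFC. The proof works with individual points. We build a model in which any two sets of positive dimension contain a pair of points that behave, at each scale, like independent samples from two Frostman measures. The sets themselves need not carry any such measure.

\subsection{Effective dimension and oracles}

For $x\in[0,1)^n$ let $x[r]$ be the dyadic cube of side $2^{-r}$ containing $x$. We write it as a binary string of length $nr$, so that subcubes correspond to extensions and $x$ corresponds to an element of $2^\omega$. Let $K^A$ be prefix-free Kolmogorov complexity relative to an oracle $A\subset\omega$, and put $\dim^A(x)=\liminf_r K^A(x[r])/r$. The point-to-set principle of J.~Lutz and N.~Lutz \cite{LL18} states that
\begin{equation}\label{eq:pts}
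\dim_HE=\min_{A\subset\omega}\,\sup_{x\in E}\dim^A(x)
\end{equation}
for every set $E$.

Using \eqref{eq:pts} one can choose $y\in F$ and then choose $x\in E$ of large dimension relative to $y$. This does not make the two points independent, because $x$ may still contain a great deal of information about $y$. The examples under CH exploit exactly this possibility.

\subsection{Main results}

We isolate two statements, a compression axiom and a reflection axiom.

\begin{itemize}
\item[(C)] For every $Z\subset2^\omega$ with $|Z|\le\aleph_1$ there is an oracle $B$ such that $K^B(z{\restriction}r)=o(r)$ for each $z\in Z$.
\item[(R)] Let $A$ be an oracle, $F\subset[0,1)^n$, and $0\le t<\dim_HF$. There is $F_0\subset F$ with $|F_0|\le\aleph_1$ such that, for every sequence of strings $w_j$ with $|w_j|=O(2^j)$, some $y\in F_0$ satisfies
\[
\min_{r\le2^j}\bigl(K^A(y[r]\mid w_j)-tr\bigr)\ge-o(2^j)\qquad(j\to\infty).
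\]
\end{itemize}
The two axioms pull in opposite directions. By (C), a suitable oracle compresses every point of $F_0$. By (R), this cannot be done with advice whose length is comparable to the precision. Our first result is that they are compatible.

\begin{thmalpha}[Consistency]\label{thm:A}
If ZFC is consistent, then so is ZFC together with \textup{(C)} and \textup{(R)}.
\end{thmalpha}

Our second result is the pointwise substitute for Frostman's lemma and Fubini's theorem.

\begin{thmalpha}[Independent points]\label{thm:B}
Assume \textup{(C)} and \textup{(R)}. Let $E\subset[0,1)^m$ and $F\subset[0,1)^n$ satisfy $\dim_HE>s\ge0$ and $\dim_HF>t\ge0$. For every oracle $A$ and $\varepsilon>0$ there are $x\in E$ and $y\in F$ with the following property. For every sufficiently large $R=2^j$ there is a string $w$ such that
\begin{gather}
K^A(x[R]\mid w,y[R])\ge K^A(x[R]\mid w)-\varepsilon R,\label{eq:indep}\\
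K^A(x[r]\mid w)\ge sr-\varepsilon R,\qquad K^A(y[r]\mid w)\ge tr-\varepsilon R\qquad\text{for all }r\le R.\label{eq:frost}
\end{gather}
\end{thmalpha}

To state the set-level consequence, call a finite Borel measure $\mu$ \emph{$s$-Frostman} if $\mu(B(x,\rho))\le C\rho^s$ for some $C$ and all balls. Call a finite measure \emph{$\gamma$-robust} if for each $\gamma'<\gamma$ there is $\eta>0$ such that, for all small $\delta$, every union of at most $\delta^{-\gamma'}$ balls of radius $\delta$ has measure at most $\delta^\eta$. This is a variant of a notion from \cite{Shm23}.

\begin{thmalpha}[Transfer to arbitrary sets]\label{thm:C}
Assume \textup{(C)} and \textup{(R)}. Let $\Phi\colon[0,1]^m\times[0,1]^n\to\R^\ell$ be Lipschitz and let $s,t,\gamma\ge0$. Suppose that $\Phi_*(\mu\times\nu)$ is $\gamma$-robust for every $s$-Frostman $\mu$ on $[0,1]^m$ and every $t$-Frostman $\nu$ on $[0,1]^n$. Then
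\[
\dim_H\Phi(E\times F)\ge\gamma
\]
for all sets $E\subset[0,1)^m$, $F\subset[0,1)^n$ with $\dim_HE>s$ and $\dim_HF>t$.
\end{thmalpha}

Our final result answers Question~\ref{q}. Put $s_2=5/4$, and $s_d=d^2/(2d-1)$ for $d\ge3$. Note that $s_d<(d+1)/2$.

\begin{thmalpha}[Distance sets]\label{thm:D}
Assume \textup{(C)} and \textup{(R)}. For every $d\ge2$ and every set $E\subset\R^d$,
\[
\dim_HE>s_d\quad\Longrightarrow\quad\dim_H\Delta(E)=1 .
\]
If $d=2$ and $1<\dim_HE\le5/4$, then $\dim_H\Delta(E)\ge(4\dim_HE-2)/3$.

Consequently, if ZFC is consistent, then for each $d\ge2$ and each rational $s\in[s_d,d)$ the statement ``every $E\subset\R^d$ with $\dim_HE>s$ has $\dim_H\Delta(E)=1$'' is independent of ZFC.
\end{thmalpha}

Theorem~\ref{thm:D} concerns dimension, and we make no claim about the Lebesgue measure of $\Delta(E)$. It also does not reach the threshold $d/2$. The numbers $s_d$ enter only through the estimates quoted in Lemma~\ref{lem:analytic}, and a robust estimate at a lower threshold would transfer in the same model. The main theorem of \cite{OAI26} is qualitative and does not by itself supply one.

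\subsection{Context and related work}

Counterexamples to dimension theorems built by transfinite induction under CH go back to Davies \cite{Dav79} for projections and to Falconer \cite{Fal85} for distances. Richter \cite{Ric23} obtained coanalytic counterexamples for projections under $V=L$. In the positive direction, N.~Lutz and Stull \cite{LS18} used \eqref{eq:pts} to prove Marstrand's theorem for sets with equal Hausdorff and packing dimension, and Stull \cite{Stu22} extended this to sets with optimal oracles. Both results impose a condition on the set. Under the axiom of determinacy every set contains compact subsets of nearly the same dimension \cite{CFJ22}, but this contradicts the axiom of choice. We know of no earlier model of ZFC in which all sets of dimension close to $d$ were shown to have distance sets of dimension $1$. The nearest analogue of Theorem~\ref{thm:C} in measure theory is Friedman's consistent Fubini theorem for nonmeasurable functions \cite{Fri80}.

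Several established techniques appear in the proofs. The reduction of dimension problems to a single scale is due to Katz and Tao \cite{KT01}. Our forcing consists of trees with norms in the sense of Ros\l anowski and Shelah \cite{RS99}. Related forcings were used for slaloms by Kellner and Shelah \cite{KS09} and for Hausdorff measures by Shelah and Stepr\=ans \cite{SS05}. Lemma~\ref{lem:laver} follows the pattern of the proof that Laver forcing preserves outer measure \cite{JS90}. Lemma~\ref{lem:finger} is a complexity version of the fingerprint argument from the container method \cite{BMS15,ST15}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} records the results that we quote. Section~\ref{sec:transfer} derives Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} from the two axioms and uses no forcing. Section~\ref{sec:model} proves Theorem~\ref{thm:A}. The appendix gives the construction under CH.

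\subsection{Notation}

\begin{tabular}{@{}p{0.22\textwidth}p{0.72\textwidth}@{}}
$r$-cube & dyadic cube of side $2^{-r}$\\
$z{\restriction}r$ & the first $r$ bits of $z\in2^\omega$\\
$q\le p$ & $q$ is a stronger forcing condition than $p$\\
$p_s$ & the nodes of the tree $p$ comparable with the node $s$\\
$H_k$, $I_k$, $h_j$ & scale parameters (Section~\ref{sec:tests})\\
$\nor$, $\lev$ & norm and level (Section~\ref{sec:Q})
\end{tabular}

\medskip\noindent Logarithms are to base $2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kolmogorov complexity}

A finite list of strings is coded by concatenating self-delimiting codes, an entry $v$ taking $2|v|+2$ bits. We use the following standard facts \cite{LV19}. The implied constants do not depend on $w$.
\begin{itemize}
\item[(K1)] At most $2^a$ strings $\sigma$ satisfy $K^A(\sigma\mid w)\le a$.
\item[(K2)] $K^A(\sigma,\sigma'\mid w)=K^A(\sigma\mid w)+K^A(\sigma'\mid w,\sigma)+O(\log(|\sigma|+|\sigma'|+2))$.
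\item[(K3)] If a set $G$ of strings of length at most $L$ can be enumerated from $A$, $w$ and $O(\log L)$ further bits, then $K^A(\sigma\mid w)\le\log|G|+O(\log L)$ for $\sigma\in G$.
\item[(K4)] If $w$ is an entry of a list $v$ with $P$ entries, then $K^A(\sigma\mid v)\le K^A(\sigma\mid w)+O(\log(P+1))$.
\end{itemize}

\subsection{Distance measures}

\begin{lemma}\label{lem:analytic}
Let $\mu,\nu$ be $s$-Frostman measures on $\R^d$ with disjoint compact supports, and let $\lambda$ be the image of $\mu\times\nu$ under $(x,y)\mapsto|x-y|$.
\begin{enumerate}
\item If $d=2$ and $s>1$, then $\lambda$ is $\min\{1,(4s-2)/3\}$-robust.
\item If $d\ge3$ and $s_d<s<d$, then $\lambda$ is $1$-robust.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix $0<\tau<\min\{1,(4s-2)/3\}$. Liu \cite[Section 4]{Liu20}, using the estimates of \cite{GIOW20}, proves the following for some $\beta>0$. Let $F_k$ be the set of $y$ for which some union $D$ of at most $2^{k\tau}$ intervals of length comparable to $2^{-k}$ satisfies $\mu\{x:|x-y|\in D\}\ge2^{-k\beta}$. Then $\nu(F_k)=O(2^{-k\beta})$. By Fubini's theorem, $\lambda(D)=O(2^{-k\beta})$ for every such $D$.

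For (2), put $\kappa=\mu+\nu$. Du and Zhang \cite{DZ19} prove that
\[
\int_{S^{d-1}}|\widehat\kappa(\rho\,\xi)|^2\,d\xi=O(\rho^{-b})\qquad\text{for every }b<(d-1)s/d .
\]
Mattila's theorem (\cite{Mat87}, \cite[Section 15.2]{Mat15}) states that if this decay holds and $\kappa$ has finite $a$-energy, with $a>d/2$ and $a+b\ge d$, then the distance measure of $\kappa$ has a locally square integrable density on $(0,\infty)$. Any $a<s$ is available, and $s+(d-1)s/d>d$. Hence $\lambda$ has an $L^2$ density, and $\lambda(D)=O(|D|^{1/2})$.
\end{proof}

\subsection{Iterated forcing}\label{sec:iter}

Consider a countable support iteration of length $\omega_2$ of proper forcings of size continuum over a model of GCH. Write $V_\alpha$ for the extension after $\alpha$ steps. We use the following standard facts \cite{BJ95,Gol93}. Cardinals are preserved, and $V_\alpha$ satisfies CH for $\alpha<\omega_2$. If $\alpha\le\omega_2$ has uncountable cofinality, every real of $V_\alpha$ occurs at an earlier stage. The final model is an extension of $V_\alpha$ by the countable support iteration of the remaining iterands. Finally, for a set of reals $F\in V_{\omega_2}$, we have $F\cap V_\alpha\in V_\alpha$ for all $\alpha$ in an unbounded subset of $\omega_2$ that is closed under suprema of increasing $\omega_1$-sequences \cite{BS87}.

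We also need Shelah's first preservation theorem. Let $\mathcal C\subset\omega^\omega$ be closed. Let ${\sqsubseteq_0}\subset{\sqsubseteq_1}\subset\cdots$ be relations between $\mathcal C$ and $2^\omega$, arithmetical in a real parameter, with union $\sqsubseteq$. Assume that each set $\{f:f\sqsubseteq_iy\}$ is closed. Say that $y$ \emph{covers} $N$ if $f\sqsubseteq y$ for all $f\in\mathcal C\cap N$, and assume that every countable set is covered by some $y$. A decreasing sequence of conditions $(p_l)$ \emph{interprets} a name $\dot f$ as $f^*$ if $p_l\Vdash\dot f{\restriction}l=f^*{\restriction}l$ for all $l$.

\begin{definition}[Preservation]\label{def:pres}
A forcing $\mathbb P$ \emph{preserves} $\sqsubseteq$ if the following holds. Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing $\mathbb P$ and the parameters of $\sqsubseteq$, and let $y$ cover $N$. Let $\cF\in N$ be a finite set of names for elements of $\mathcal C$, and let $(p_l)\in N$ interpret each $\dot f\in\cF$ as $f^*$. Then some $N$-generic $q\le p_0$ forces that $y$ covers $N[G]$, and forces $\dot f\sqsubseteq_iy$ whenever $\dot f\in\cF$ and $f^*\sqsubseteq_iy$.
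\end{definition}

\begin{theorem}[Shelah; see {\cite[Section 5]{Gol93}}, {\cite[Theorem 6.1.13]{BJ95}}]\label{thm:pres}
A countable support iteration of proper forcings, each of which is forced to preserve $\sqsubseteq$, preserves $\sqsubseteq$.
\end{theorem}

\section{Independent points and the transfer theorem}\label{sec:transfer}

\subsection{The pointwise statement}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $F_0$ be given by (R), and let $B$ be given by (C) for $F_0$. By \eqref{eq:pts} there is $x\in E$ with $\dim^{A\oplus B}(x)>s$. Thus $K^{A\oplus B}(x[r])\ge sr-O(1)$ for all $r$.

Put $a=\lceil2m/\varepsilon\rceil$. For $R=2^j$ let $L_j$ be the set of strings $\sigma$ of length $nR$ with $K^B(\sigma)\le\varepsilon R/(2a)$. Start with the empty list $w$. As long as appending some $\sigma\in L_j$ to $w$ lowers $K^A(x[R]\mid w)$ by more than $\varepsilon R$, append it. For large $j$ the initial value is at most $2mR$, so the process stops at a list $w_j$ with at most $a$ entries. Hence $|w_j|=O(2^j)$ and $K^B(w_j)\le\varepsilon R/2+O(1)$. For large $j$ and all $r\le R$,
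\[
K^A(x[r]\mid w_j)\ge K^{A\oplus B}(x[r])-K^B(w_j)-O(1)\ge sr-\varepsilon R .
\]
Now (R), applied to $(w_j)$, gives $y\in F_0$ satisfying the other half of \eqref{eq:frost} for large $j$. By the choice of $B$ we have $y[R]\in L_j$ for large $j$. The stopping rule then gives \eqref{eq:indep}.
\end{proof}

\subsection{The set-level statement}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may increase $s$ and $t$ slightly to make them rational, and rescale so that $\Phi$ takes values in $[0,1)^\ell$. Suppose that $\dim_H\Phi(E\times F)<\gamma'<\gamma$ with $\gamma'$ rational. By \eqref{eq:pts}, choose $A$ with $\dim^A(z)<\gamma'$ for all $z\in\Phi(E\times F)$. We may assume that $A$ also records the triples of dyadic cubes $(P,Q,Q')$ for which $\Phi(P\times Q)$ meets $Q'$.

Fix an integer $i\ge1$, and take $x,y$ from Theorem~\ref{thm:B} with $\varepsilon=1/i$. There are arbitrarily large $r_i$ with $K^A(\Phi(x,y)[r_i])\le\gamma'r_i$. Fix one that is at least $i^2$ and large enough for the estimates below. Let $R=R_i$ be the power of two in $[r_i,2r_i)$, let $w$ be the corresponding string, and put
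\[
a=K^A(x[R]\mid w),\qquad b=K^A(y[R]\mid w).
\]
Let $\mathcal S_i$ be the family of $r_i$-cubes in $[0,1)^\ell$ of $A$-complexity at most $\gamma'r_i$. It has at most $2^{\gamma'r_i}$ members.

\emph{Step 1: non-concentrated families.} Enumerate the at most $2^a$ $R$-cubes $P\subset[0,1)^m$ with $K^A(P\mid w)\le a$. Accept $P$ if, for every $r\le R$, the $r$-cube containing $P$ contains fewer than $2^{a-sr+2\varepsilon R}$ previously enumerated cubes. Let $\mathcal X$ be the family of accepted cubes. Since $a\ge sR-\varepsilon R$, each $r$-cube with $r\le R$ contains at most $2^{a-sr+2\varepsilon R+1}$ members of $\mathcal X$.

We claim that $x[R]\in\mathcal X$. Otherwise some $x[r]$ contains at least $2^{a-sr+2\varepsilon R}$ enumerated cubes. The $r$-cubes with this property can be enumerated, and there are at most $2^{sr-2\varepsilon R}$ of them. Then (K3) contradicts \eqref{eq:frost}. In the same way, using $b$ and $t$, we obtain a family $\mathcal Y\ni y[R]$.

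\emph{Step 2: many pairs map near $\mathcal S_i$.} Let $G$ be the set of $(P,Q)\in\mathcal X\times\mathcal Y$ such that $\Phi(P\times Q)$ meets a member of $\mathcal S_i$. This set contains $(x[R],y[R])$, and it can be enumerated from $A$, $w$ and $O(\log R)$ bits. By (K3), (K2) and \eqref{eq:indep},
\[
\log|G|\ge K^A(x[R],y[R]\mid w)-O(\log R)\ge a+b-2\varepsilon R .
\]
Let $\mu_i$ spread mass $2^{-a}$ uniformly over each cube of $\mathcal X$, and let $\nu_i$ spread mass $2^{-b}$ over each cube of $\mathcal Y$. Every $r$-cube has $\mu_i$-measure at most $2^{2\varepsilon R+1}2^{-sr}$. For $r\le R$ this is Step 1, and for $r>R$ it follows because $s\le m$. The same holds for $\nu_i$ with exponent $t$. Let $S_i$ be the $C2^{-r_i}$-neighbourhood of $\bigcup\mathcal S_i$, for a suitable $C$ depending only on $\Phi$. Then
\[
(\mu_i\times\nu_i)(\Phi^{-1}S_i)\ge2^{-a-b}|G|\ge2^{-2R_i/i}.
\]

\emph{Step 3: a single pair of measures.} Put
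\[
\mu=\sum_i2^{-i-2R_i/i}\mu_i,\qquad\nu=\sum_i2^{-i-2R_i/i}\nu_i .
\]
These measures are $s$-Frostman and $t$-Frostman respectively. With $\delta_i=2^{-r_i}$ we have
\[
\Phi_*(\mu\times\nu)(S_i)\ge2^{-2i-6R_i/i}\ge\delta_i^{16/i},
\]
while $S_i$ is covered by $O(\delta_i^{-\gamma'})$ balls of radius $\delta_i$. This contradicts $\gamma$-robustness.
\end{proof}

\subsection{Distance sets}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $0<s<\dim_HE$. By countable stability of dimension, there are two distinct points all of whose neighbourhoods meet $E$ in a set of dimension greater than $s$. Take disjoint closed cubes centred at these points and identify each with $[0,1]^d$ by a similarity. Apply Theorem~\ref{thm:C} to the distance function on their product, using Lemma~\ref{lem:analytic}, and let $s\uparrow\dim_HE$. This gives both dimension bounds.

By Theorem~\ref{thm:A}, the quoted statement is therefore consistent. By Theorem~\ref{thm:CH}, it fails under CH.
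\end{proof}

\section{The model}\label{sec:model}

We iterate tree forcings that compress all earlier reals, which gives (C). To obtain (R) we show that these forcings preserve the property of having large dimension against short advice. Each tree forcing acts on alternate blocks of scales. The Laver reals inserted between them make the blocks of successive forcings overlap.

\subsection{Scales and tests}\label{sec:tests}

Define
\[
H_0=2,\qquad H_{k+1}=2^{H_k^{k+1}},\qquad I_k=\{j\in\omega: H_k^k\le2^j<H_{k+1}^{k+1}\}.
\]
The intervals $I_k$ partition $\omega$. For $j\in I_k$ put $h_j=H_k$. Then $h_j^k\le2^j$ and $j<(k+1)h_j^{k+1}$, so for every fixed $c$,
\begin{equation}\label{eq:scales}
j^ch_j^c=o(2^j),\qquad j^c=o(2^{h_j}).
\end{equation}

Fix an oracle $A$, an integer $n\ge1$ and a rational $t\in(0,n]$. Until Section~\ref{sec:final} we write $K$ for $K^A$. For $y\in2^\omega$, let $y[r]=y{\restriction}nr$.

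\begin{definition}[Test]
A \emph{test} $f$ consists of a \emph{header} $(c,\theta,\tau)$ and \emph{advice} $(w_j)_{j\in\omega}$. Here $c\ge1$ is an integer, called the \emph{order}, the numbers $\theta\in(0,1]$ and $\tau<t\theta$ are rational, and $w_j$ is a string of length at most $2^{j+h_j^c}$. We say that $y$ \emph{passes $f$ at $j$} if
\[
K\bigl(y[\lfloor\theta2^j\rfloor]\bigm|w_j\bigr)\ge\tau2^j .
\]
Write $f\sqsubseteq_iy$ if $y$ passes $f$ at every $j\ge i$. Two tests \emph{agree below $l$} if they have the same header and the same advice for $j<l$.
\end{definition}

Code a test as an element of $\omega^\omega$, with the header in coordinate $0$ and $w_j$ in coordinate $j+1$. The tests form a closed set, as does each set $\{f:f\sqsubseteq_iy\}$. By (K1) and the Borel--Cantelli lemma, each test $f$ satisfies $f\sqsubseteq y$ for almost every $y$. So we are in the setting of Section~\ref{sec:iter}.

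Below, $N$ is always a model as in Definition~\ref{def:pres}, with $A\in N$, and $y$ covers $N$.

\begin{lemma}[Merging advice]\label{lem:merge}
Let $(\mathcal W_j)\in N$ be a sequence of finite sets of strings. Suppose that for some $c$ and all large $j$, the set $\mathcal W_j$ has at most $2^{h_j^c}$ elements, each of length at most $2^{j+h_j^c}$. Let $\theta\in(0,1]$ and $\tau<t\theta$ be rational. Then for all large $j$,
\[
K\bigl(y[\lfloor\theta2^j\rfloor]\bigm|w\bigr)\ge\tau2^j\qquad\text{for every }w\in\mathcal W_j .
\]
\end{lemma}

\begin{proof}
Fix a rational $\tau'\in(\tau,t\theta)$. The lists of the sets $\mathcal W_j$ form the advice of a test in $N$ with header $(c',\theta,\tau')$, for some $c'$. So $y$ passes this test at all large $j$. By (K4) and \eqref{eq:scales}, replacing the list by one of its entries lowers the complexity by at most $O(h_j^c)=o(2^j)$.
\end{proof}

\begin{lemma}[Limits of tests]\label{lem:limit}
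Let $(g^l)\in N$ be a sequence of tests such that $g^l$ agrees with a test $f$ below $l$. For all large $l$, the real $y$ passes $g^l$ at every $j$ at which it passes $f$.
\end{lemma}

\begin{proof}
Let $\mathcal W_j$ consist of the $j$th advice strings of $g^0,\dots,g^j$. By Lemma~\ref{lem:merge}, if $l$ is large then $y$ passes $g^l$ at every $j\ge l$. For $j<l$ the tests $g^l$ and $f$ coincide.
\end{proof}

\subsection{A fingerprint lemma}

The next lemma will replace advice that depends on the generic object by somewhat longer advice from the ground model. It treats many scales at once. It is essential that the length of the new advice at each scale depends only on the parameters of that scale.

\begin{lemma}\label{lem:finger}
There is a constant $C$ with the following property. Let $J$ be a nonempty finite set. For $\iota\in J$ let $L_\iota,M_\iota\ge1$, let $P_\iota$ be a power of two, let $\tau_\iota\in\R$, and let $\lambda_\iota>0$ with $\sum_\iota\lambda_\iota<1$. Put $P=\max_\iota P_\iota$ and
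\[
\eta_\iota=\lambda_\iota^{-1}\bigl(2M_\iota/P_\iota+C\log(M_\iota+L_\iota)\bigr).
\]
Let $\mathcal B$ be a set of tuples $\sigma=(\sigma_\iota)_{\iota\in J}$ of strings with $|\sigma_\iota|\le L_\iota$. Suppose that for any $\sigma^1,\dots,\sigma^P\in\mathcal B$ there are strings $w_\iota$ with $|w_\iota|\le M_\iota$ such that each $\sigma^h$ has a coordinate $\iota$ with $K(\sigma^h_\iota\mid w_\iota)<\tau_\iota$.

Then there are strings $v_\iota$ with $|v_\iota|\le4P_\iota L_\iota$ such that each $\sigma\in\mathcal B$ has a coordinate $\iota$ with $K(\sigma_\iota\mid v_\iota)<\tau_\iota+\eta_\iota$.
\end{lemma}

\begin{proof}
Suppose not. For each $\iota$, cut $\{1,\dots,P\}$ into consecutive \emph{$\iota$-blocks} of length $P_\iota$. We choose $\sigma^1,\dots,\sigma^P\in\mathcal B$ recursively. Let $v^h_\iota$ be the list of the strings $\sigma^{h'}_\iota$ with $h'<h$ in the same $\iota$-block as $h$. Its length is at most $4P_\iota L_\iota$, so we can choose $\sigma^h$ with
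\[
K(\sigma^h_\iota\mid v^h_\iota)\ge\tau_\iota+\eta_\iota\qquad\text{for all }\iota .
\]
Take $(w_\iota)$ from the hypothesis. Call $h$ an \emph{$\iota$-hit} if $K(\sigma^h_\iota\mid w_\iota)<\tau_\iota$.

Fix $\iota$ and an $\iota$-block. For $h$ in the block put
\[
d_h=K(w_\iota\mid v^h_\iota)-K(w_\iota\mid v^h_\iota,\sigma^h_\iota).
\]
The sum of the $d_h$ telescopes and is at most $2M_\iota+O(P_\iota)$. Every $d_h$ is at least $-O(1)$. If $h$ is an $\iota$-hit, then (K2), used in both orders, gives
\[
d_h\ge K(\sigma^h_\iota\mid v^h_\iota)-K(\sigma^h_\iota\mid w_\iota)-O(\log(M_\iota+L_\iota))\ge\eta_\iota-O(\log(M_\iota+L_\iota)).
\]
So if $C$ is large enough, the proportion of $\iota$-hits in each $\iota$-block is at most $\lambda_\iota$. Since $\sum\lambda_\iota<1$, some $h$ is not an $\iota$-hit for any $\iota$. This contradicts the choice of $(w_\iota)$.
\end{proof}

\subsection{Laver forcing}

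A Laver condition is a tree in $\omega^{<\omega}$ in which every node from the stem onward has infinitely many successors. An extension is \emph{pure} if it has the same stem. Laver forcing is proper and adds a dominating real. A name with finitely many possible values can be decided by a pure extension. For an open dense set $D$, every condition has a pure extension $q$ such that each branch of $q$ contains a node $u$ with $q_u\in D$. See \cite[Section 7.3]{BJ95}.

\begin{lemma}\label{lem:laver}
Laver forcing preserves $\sqsubseteq$.
\end{lemma}

\begin{proof}
Let $p$ be a condition, and let $s_0,s_1,\dots$ be the successors of its stem in increasing order. Say that a name $\dot f$ has \emph{limit} $f$ along $p$ if each $p_{s_l}$ forces that $\dot f$ agrees with the test $f$ below $l$. If $p$ decides the headers of finitely many names, they all have limits along some pure extension. To see this, purely extend each $p_{s_l}$ to decide the advice below $l$, and then pass to a subsequence by compactness.

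Let $\cF$ and $(p_l)$ be as in Definition~\ref{def:pres}. Enumerate the open dense sets in $N$ as $D_0,D_1,\dots$, and also enumerate the names for tests in $N$. We build $q$ node by node from its stem. To each node $s$ we attach a condition $p^s\in N$ with stem $s$, a finite set of names $\cF_s\subset N$, and a threshold $i(\dot f)$ for each $\dot f\in\cF_s$. We require that
\begin{equation}\label{eq:inv}
\text{each }\dot f\in\cF_s\text{ has a limit }f^s\text{ along }p^s,\text{ and }f^s\sqsubseteq_{i(\dot f)}y .
\end{equation}

To start, choose in $N$, for each $l$, an extension of $p_{l+1}$ along which the names in $\cF$ have limits. The limit of $\dot f$ agrees with $f^*$ below $l$. By Lemma~\ref{lem:limit}, for large $l$ this extension satisfies \eqref{eq:inv}, where $i(\dot f)$ is the least $i$ with $f^*\sqsubseteq_iy$. Its stem is the stem of $q$.

Suppose $s$ has been constructed and lies $m$ steps above the stem. Let $\cF'$ consist of $\cF_s$ and those of the first $m$ names whose headers $p^s$ decides. Working in $N$, choose for each successor $s_l$ of $s$ in $p^s$ a pure extension $p^{s_l}$ of $(p^s)_{s_l}$ such that:
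\begin{itemize}
\item each branch of $p^{s_l}$ contains a node $u$ with $(p^{s_l})_u\in D_m$;
\item $p^{s_l}$ decides the advice below $m$ of each name in $\cF'$;
\item the names in $\cF'$ have limits along $p^{s_l}$.
\end{itemize}
For $\dot f\in\cF_s$, the new limit agrees with $f^s$ below $l$. By Lemma~\ref{lem:limit}, all but finitely many $s_l$ satisfy \eqref{eq:inv} for these names with the old thresholds. We put those $s_l$ into $q$, with $\cF_{s_l}=\cF'$. The limits of the newly added names lie in $N$, so they too can be given thresholds.

The resulting tree $q$ is a Laver condition, and $q_s\le p^s$ for all $s$ from the stem onward. By the first item, each $D_m\cap N$ is predense below $q$, so $q$ is $N$-generic. By the second item and \eqref{eq:inv}, $q_s$ forces $\dot f\sqsubseteq_{i(\dot f)}y$ for $\dot f\in\cF_s$. The conditions deciding the header of a given name form one of the sets $D_m$, so along every branch each name eventually enters $\cF_s$. Hence $q$ forces that $y$ covers $N[G]$.
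\end{proof}

\subsection{The compressing forcing}\label{sec:Q}

Fix a parity $\pi\in\{0,1\}$ and an integer-valued function $\psi$ tending to infinity, with $1\le\psi(k)\le k$ for $k\ge2$. The \emph{levels} are the integers $k\ge2$ of parity $\pi$.

\begin{definition}[Menus and norms]
A \emph{menu} of level $k$ is a set of at most $2^{H_k^{\psi(k)}}$ strings of length $H_{k+1}^k$. For $1\le e\le k$, a \emph{request of type $e$} is a nonempty set of at most $2^{H_k^e}$ strings of length $H_{k+1}^e$. A menu \emph{serves} a request if each string in the request is a prefix of a string in the menu. For a set $X$ of menus of level $k$, let $\nor(X)$ be the largest $e\le k$ such that every request of type $e$ is served by a member of $X$. If there is no such $e$, put $\nor(X)=0$.
\end{definition}

A set that serves all requests of one type also serves all requests of smaller type, since strings can be padded. The set of all menus of level $k$ has norm at least $\psi(k)$.

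\begin{lemma}\label{lem:norm}
Let $X$ be a set of menus of level $k$, and let $e\ge1$.
\begin{enumerate}
\item If $\nor(X)\ge e+1$ and $X$ is a union of at most $2^{H_k^e}$ sets, then one of these sets has norm at least $e$.
\item If $\nor(X)\ge e+1$ and $z\in2^\omega$, then the members of $X$ serving $\{z{\restriction}H_{k+1}^e\}$ form a set of norm at least $e$.
\item If $\nor(X)\ge e$, then $X$ has a subset of norm at least $e$ with at most $2^{H_{k+1}^{e+1}}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that each of the sets fails to serve some request of type $e$. The union of these requests has at most $2^{2H_k^e}\le2^{H_k^{e+1}}$ elements. After padding, it is a request of type $e+1$ that no member of $X$ serves, a contradiction. For (2), add $z{\restriction}H_{k+1}^e$ to a given request and pad. For (3), choose one menu for each request of type $e$. Since $2^{H_k^e}\le H_{k+1}$, there are at most $2^{H_{k+1}^{e+1}}$ such requests.
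\end{proof}

A \emph{node} $s$ is a finite sequence of menus, one for each level in an initial segment of the levels. Let $\lev(s)$ be the first level that it leaves unfilled. If $s$ belongs to a tree of nodes $p$, let $\nor_p(s)$ be the norm of the set of menus $T$ with $s^\frown T\in p$. We identify successors of $s$ with their last menus.

\begin{definition}[The forcing $\mathbb Q_\pi(\psi)$]
A condition is a nonempty tree of nodes $p$, without maximal elements, such that
\[
\min\{\nor_p(s):s\in p,\ \lev(s)=k\}\to\infty\qquad(k\to\infty).
\]
The order is inclusion. We call $p$ \emph{$e$-wide above $s$} if $\nor_p(u)\ge e$ for all $u\in p$ with $u\supseteq s$. We say that $p$ \emph{meets} an open set $D$ if there is a level at which all nodes $u$ satisfy $p_u\in D$.
\end{definition}

All these trees are finitely branching. The generic filter determines a sequence of menus $(T_k)$.

\begin{lemma}[Capturing]\label{lem:capture}
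For each $z\in2^\omega$ in the ground model there is a ground model function $e\colon\omega\to\omega$ tending to infinity such that $T_k$ serves $\{z{\restriction}H_{k+1}^{e(k)}\}$ for all large levels $k$.
\end{lemma}

\begin{proof}
Given $p$, let $e(k)+1$ be its minimal norm at a large level $k$, and put $e(k)=k$ for all other $k$. Above a node of high level, prune $p$ at every node using Lemma~\ref{lem:norm}(2). The result is a condition forcing the conclusion.
\end{proof}

\begin{lemma}[Decision]\label{lem:decide}
Let $p$ be $(e+1)$-wide above $s\in p$, where $e\ge1$, and let $D$ be open dense. Then some $q\le p_s$ is $e$-wide above $s$ and meets $D$.
\end{lemma}

\begin{proof}
Call a node $u\supseteq s$ of $p$ good if the conclusion holds with $u$ in place of $s$, and bad otherwise. If the good successors of $u$ have norm at least $e$, the union of their witnesses shows that $u$ is good. So by Lemma~\ref{lem:norm}(1), the bad successors of a bad node $u$ have norm at least $\nor_p(u)-1$. If $s$ is bad, we therefore get a condition below $p_s$ all of whose nodes above $s$ are bad. Extend it to $q\in D$, and take $u\supseteq s$ in $q$ above which $q$ is $e$-wide. Then $q_u$ shows that $u$ is good, a contradiction.
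\end{proof}

Let $\cF$ be a finite set of names for tests, with headers decided by $p$. Let $\dot W_k$ name the advice of all members of $\cF$ at all $j\in I_0\cup\dots\cup I_k$. For large $k$ this consists of at most $|\cF|H_{k+1}$ strings, each of length at most $H_{k+1}^{k+2}$. So there is $k_0$ such that $\dot W_k$ has at most $2^{H_{k+2}}$ possible values for all $k\ge k_0$. Say that $q$ \emph{reads $\cF$ above $s$} if $q_u$ decides $\dot W_{\lev(u)-2}$ for every $u\supseteq s$ in $q$.

\begin{lemma}[Reading]\label{lem:read}
Suppose that $\lev(s)\ge k_0+2$ and that $p$ is $(e+2)$-wide above $s\in p$, where $e\ge1$. Let $D$ be open dense. Then some $q\le p_s$ is $e$-wide above $s$, meets $D$, and reads $\cF$ above $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decide}, pass to an extension of $p_s$ that meets $D$ and is $(e+1)$-wide above $s$. Then do the following for $k=0,1,2,\dots$. Choose a level, higher than $\lev(s)$ and all levels used so far, from which on all norms of the current condition are at least $e+k+2$. At each node of that level apply Lemma~\ref{lem:decide} to the set of conditions deciding $\dot W_k$, keeping the norms at least $e+k+1$. The intersection $q'$ of these conditions is a condition that is $(e+1)$-wide above $s$. For each $k$ there is a level $l_k>\lev(s)$ at which all $q'_u$ decide $\dot W_k$.

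Fix $k$, and prune $q'$ by downward induction from level $l_k$ to $s$. We arrange that the subtree through any node of level $l$ decides $\dot W_{\min(k,l-2)}$. At a node of level $l$, the subtrees through the successors already decide this name, which has at most $2^{H_l}$ values. By Lemma~\ref{lem:norm}(1) we can keep only successors giving one value, while lowering the norm by at most $1$. Call the resulting condition $q^k$.

Since $q'$ is finitely branching, a subsequence of $(q^k)$ converges level by level to a tree $q\subset q'$. Its norms above $s$ are at most $1$ smaller than those of $q'$. Hence $q$ is a condition, is $e$-wide above $s$, and meets $D$. Let $u\supseteq s$ be a node of $q$ of level $l$. For some $k\ge l$, the trees $q$ and $q^k$ coincide up to level $\max(l,l_{l-2})$. All nodes of $q_u$ at that level therefore give the same value to $\dot W_{l-2}$.
\end{proof}

\subsection{Preservation of tests}

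Call a tree of nodes \emph{slim} if, for some $b$, it has at most $2^{H_{k-1}^b}$ nodes of level $k$ for every level $k$. A slim tree need not be a condition. The generic condition will be assembled from finite pieces of slim trees with larger and larger norms. The next lemma supplies the pieces.

\begin{lemma}\label{lem:step}
Suppose that $N$ contains a condition $p$, a slim tree $\Sigma\subset p$, an open dense set $D$, and a nonempty finite set $\cF$ of names for tests. Suppose that $p$ decides their headers, that their orders are at most $c$, and that $e\ge c+1$.

Then for every $s\in\Sigma$ of sufficiently high level there are trees $\Gamma^s\subset\Sigma^s\subset p^s\subset p_s$ containing $s$ such that:
\begin{enumerate}
\item $p^s\in N$ is a condition meeting $D$, and $\Sigma^s\in N$ is slim;
\item every $u\supseteq s$ in $\Gamma^s$ has norm at least $e$ in $\Gamma^s$;
\item if such a node $u$ has level $k$ and $u'$ is a successor of $u$ in $\Gamma^s$, then $(p^s)_{u'}$ forces that $y$ passes every member of $\cF$ at every $j\in I_{k-1}\cup I_k$.
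\end{enumerate}
\end{lemma}

\begin{proof}
We first make a construction that does not involve $y$, and which we carry out in $N$. For each $s\in\Sigma$ of high enough level, Lemma~\ref{lem:read} gives $p^s\le p_s$ that is $(e+1)$-wide above $s$, meets $D$, and reads $\cF$ above $s$. Using Lemma~\ref{lem:norm}(3), thin $p^s$ to a tree $\Sigma^s$ in which each node $u\supseteq s$ of level $k$ has norm at least $e+1$ and at most $2^{H_{k+1}^{e+2}}$ successors. A node of level $k$ consists of menus of levels at most $k-2$. So $\Sigma^s$ has at most $2^{H_{k-1}^{e+3}}$ nodes of level $k$.

Fix such an $s$ and a node $u\supseteq s$ of $\Sigma^s$, of level $k$. Let $J=\cF\times(I_{k-1}\cup I_k)$. For $\iota=(\dot f,j)$, where $\dot f$ has header $(c',\theta,\tau)$, put
\[
L_\iota=n2^j,\quad M_\iota=2^{j+h_j^c},\quad P_\iota=2^{h_j^{c+1}},\quad\tau_\iota=\tau2^j,\quad\lambda_\iota=\frac1{|\cF|\,j^2}.
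\]
Here $j\ge2$, so $\sum\lambda_\iota<1$. By \eqref{eq:scales}, uniformly in $s$ and $u$,
\begin{equation}\label{eq:eta}
\eta_\iota=O\bigl(j^2(2^{j-h_j}+j+h_j^c)\bigr)=o(2^j).
\end{equation}

Each successor $u'$ of $u$ in $\Sigma^s$ has level $k+2$. Hence $(p^s)_{u'}$ decides the advice string $w_\iota(u')$ for every $\iota\in J$. Call $u'$ \emph{safe} for a tuple $\sigma$ if $K(\sigma_\iota\mid w_\iota(u'))\ge\tau_\iota$ for all $\iota$. Let $\mathcal B(s,u)$ be the set of tuples $\sigma$, with $|\sigma_\iota|\le L_\iota$, whose safe successors form a set of norm less than $e$.

We have $P=2^{H_k^{c+1}}\le2^{H_k^e}$. By Lemma~\ref{lem:norm}(1), for any $P$ members of $\mathcal B(s,u)$ there is a successor of $u$ that is safe for none of them. This is the hypothesis of Lemma~\ref{lem:finger}. Let $v_\iota(s,u)$ be the strings it provides.

For each $j$, let $\mathcal W_j$ be the set of all the strings $v_{(\dot f,j)}(s,u)$. At most one level $k$ has $j\in I_{k-1}\cup I_k$, and for this level $H_{k-1}\le h_j$. Since $\Sigma$ is slim, the number of pairs $(s,u)$ with $\lev(u)=k$ is at most $2^{H_{k-1}^{b}}$ for a constant $b$. The strings in $\mathcal W_j$ have length at most $4n2^{j+h_j^{c+1}}$. Thus $(\mathcal W_j)\in N$ satisfies the hypothesis of Lemma~\ref{lem:merge}.

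We now use $y$. Apply Lemma~\ref{lem:merge} for each $\dot f\in\cF$, with a rational number in $(\tau,t\theta)$ in place of $\tau$. Together with \eqref{eq:eta}, it shows that if $\lev(s)$ is high enough, then for all $u$ and all $\iota=(\dot f,j)$,
\[
K\bigl(y[\lfloor\theta2^j\rfloor]\bigm|v_\iota(s,u)\bigr)\ge\tau_\iota+\eta_\iota .
\]
So the tuple formed by these prefixes of $y$ does not belong to $\mathcal B(s,u)$. Let $\Gamma^s$ be the tree obtained by starting at $s$ and keeping, at each node, the successors in $\Sigma^s$ that are safe for this tuple. It satisfies (2) and (3).
\end{proof}

\begin{theorem}\label{thm:Q}
$\mathbb Q_\pi(\psi)$ is proper and preserves $\sqsubseteq$.
\end{theorem}

\begin{proof}
Let $\cF$ and $(p_l)$ be as in Definition~\ref{def:pres}. We may assume that $\cF$ is nonempty. Enumerate the open dense sets in $N$ as $D_0,D_1,\dots$, and also enumerate the names for tests in $N$.

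Working in $N$, use Lemma~\ref{lem:read} to choose for each $l$ a condition $p'_l\le p_{l+1}$ that reads $\cF$ above some node, together with a branch through that node. The values decided along this branch form, for each $\dot f\in\cF$, a test $g^l$ that agrees with $f^*$ below $l$. By Lemma~\ref{lem:limit}, fix $l$ such that, for each $\dot f\in\cF$, the real $y$ passes $g^l$ wherever it passes $f^*$.

Apply Lemma~\ref{lem:step} to $p'_l$, $D_0$ and $\cF$, taking the branch as the slim tree. Choose one node $s_0$ on the branch to which the conclusion applies and above which $p'_l$ reads $\cF$. Put $S_0=\{s_0\}$ and $\cF_{s_0}=\cF$. The condition $p^{s_0}$ forces that each $\dot f\in\cF$ has the same advice as $g^l$ on $I_k$ for all $k\le\lev(s_0)-2$.

Suppose that a finite antichain of nodes $S_m$ has been constructed, with data $p^s,\Sigma^s,\Gamma^s,\cF_s$ for $s\in S_m$. Fix $s\in S_m$. Let $\cF'$ consist of $\cF_s$ and those of the first $m$ names whose headers $p^s$ decides. Apply Lemma~\ref{lem:step} to $p^s$, $\Sigma^s$, $D_{m+1}$ and $\cF'$, with an admissible $e\ge m+1$. Choose a level above $\lev(s)$ that is high enough for that lemma and above the level at which $p^s$ meets $D_m$. Put all nodes $u\in\Gamma^s$ of this level into $S_{m+1}$, with $\cF_u=\cF'$ and with the trees just obtained.

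Let $q$ be the tree of initial segments of members of $\bigcup_mS_m$. Its nodes between $S_m$ and $S_{m+1}$ have norm at least $m$, so $q$ is a condition. Also $q_s\le p^s$ for $s\in S_m$, and in particular $q\le p_0$. For $u\in S_{m+1}$ we have $p^u\in D_m\cap N$, so $q$ is $N$-generic.

By Lemma~\ref{lem:step}(3), for $s\in S_m$ the condition $q_s$ forces that $y$ passes each member of $\cF_s$ at all $j\in I_k$ with $k\ge\lev(s)-1$. Every name for a test in $N$ belongs to $\cF_s$ for all $s\in S_m$ once $m$ is large. Hence $q$ forces that $y$ covers $N[G]$. Taking $s=s_0$ and recalling the choice of $l$, we also see that $q$ forces $\dot f\sqsubseteq_iy$ whenever $\dot f\in\cF$ and $f^*\sqsubseteq_iy$.

Properness follows, because every countable $N$ is covered by some $y$ and every condition in $N$ begins an interpreting sequence in $N$.
\end{proof}

\subsection{The iteration}\label{sec:final}

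\begin{proof}[Proof of Theorem~\ref{thm:A}]
Start with a model of GCH. Form a countable support iteration of length $\omega_2$ that repeats the four steps
\[
\text{Laver},\qquad\mathbb Q_0(\psi),\qquad\text{Laver},\qquad\mathbb Q_1(\psi).
\]
A new $\psi$ is chosen at each $\mathbb Q$-step. We require it to be eventually below every function that tends to infinity and belongs to the model before the preceding Laver step. Such a $\psi$ is obtained by inverting a strictly increasing dominating function. We verify the two axioms in $V_{\omega_2}$.

\emph{Axiom \textup{(C)}.} A set $Z\subset2^\omega$ of size at most $\aleph_1$ is contained in some $V_\alpha$ with $\alpha<\omega_2$. Take three consecutive $\mathbb Q$-steps after stage $\alpha$, with parities $0,1,0$ and parameters $\psi_1,\psi_2,\psi_3$. Let $B$ code their generic sequences of menus.

Fix $z\in Z$, and let $e_1,e_2,e_3$ be the functions given by Lemma~\ref{lem:capture} at these steps. By the choice of the parameters, for large $k$ we have
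\[
\psi_2(k+1)+1\le e_1(k),\qquad\psi_3(k+2)+1\le e_2(k+1),\qquad e_3(k+2)\ge1 .
\]
Also $H_{k+2}^{\psi_1(k+2)+1}\le H_{k+3}$. Therefore, as $k$ runs over the large even integers, the intervals
\[
\bigl[H_k^{\psi_1(k)+1},H_{k+1}^{e_1(k)}\bigr],\qquad
\bigl[H_{k+1}^{\psi_2(k+1)+1},H_{k+2}^{e_2(k+1)}\bigr],\qquad
\bigl[H_{k+2}^{\psi_3(k+2)+1},H_{k+3}\bigr]
\]
cover all large integers. If $r$ lies in one of them, then $z{\restriction}r$ is a prefix of a string in the corresponding generic menu, and this menu has at most $2^{r/H_k}$ elements. Hence
\[
K^B(z{\restriction}r)\le r/H_k+O(\log r)=o(r).
\]

\emph{Axiom \textup{(R)}.} Let $A$, $F$ and $t$ be given. After increasing $t$, we may assume that it is positive and rational. By \eqref{eq:pts}, choose for each oracle $B$ a point $y_B\in F$ with $\dim^{A\oplus B}(y_B)>t$. Close off along an increasing $\omega_1$-sequence of stages, using the facts in Section~\ref{sec:iter}. This gives $\alpha<\omega_2$ such that
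\[
A\in V_\alpha,\qquad F_0:=F\cap V_\alpha\in V_\alpha,\qquad y_B\in F_0\ \text{ for all oracles }B\in V_\alpha .
\]
We have $|F_0|\le\aleph_1$. Let $\sqsubseteq$ be defined from $A$, $n$ and $t$.

In $V_\alpha$, every countable $N$ is covered by a member of $F_0$. Indeed, let $B$ code all the tests in $N$. For the advice $(w_j)$ of any one of them, and all $r\le2^j$,
\[
K^A(y_B[r]\mid w_j)\ge K^{A\oplus B}(y_B[r])-O(j)\ge tr-O(j).
\]
So $y_B$ covers $N$.

By Lemma~\ref{lem:laver} and Theorems~\ref{thm:Q} and~\ref{thm:pres}, the remainder of the iteration preserves $\sqsubseteq$ over $V_\alpha$. Consider a condition of the remainder and a name for a sequence $(w_j)$ with $|w_j|=O(2^j)$. Take $N$ containing both, and $y\in F_0$ covering $N$. Some extension of the condition forces that $y$ covers $N[G]$. Since $F_0\in V_\alpha$, a density argument applies. It shows that for each such sequence in $V_{\omega_2}$ there is $y\in F_0$ with $f\sqsubseteq y$ for every test $f$ with advice $(w_j)$. Such tests exist for all admissible $\theta$ and $\tau$.

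Finally, fix an integer $a\ge1$ and use the tests with $\theta\in\{1/a,2/a,\dots,1\}$ and $\tau=t\theta-1/a$. For $r'\le r\le2^j$, the string $y[r']$ is computable from $y[r]$ and $O(j)$ bits. So for large $j$ and all $r\le2^j$,
\[
K^A(y[r]\mid w_j)\ge tr-\frac{t+1}{a}\,2^j-O(j).
\]
Since $a$ is arbitrary, this proves (R).
\end{proof}

\appendix
\section{Counterexamples under the continuum hypothesis}

We include the construction so that both halves of the independence statement are proved here. It combines transfinite induction with a large intersection property, as in \cite{Dav79,Fal85}, and we claim no novelty for it.

\begin{theorem}\label{thm:CH}
Assume CH. For every $d\ge2$ and $\gamma\in[0,1]$ there is $E\subset\R^d$ with $\dim_HE=d-1+\gamma$ and $\dim_H\Delta(E)=\gamma$.
\end{theorem}

\begin{proof}
Put $s=d-1+\gamma$. Choose integers $a(r)\to\infty$ with $a(r)/r\to\gamma$ and $r-a(r)\to\infty$, and let
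\[
W=\{z\in\R:\operatorname{dist}(z,2^{-a(r)}\mathbb Z)\le2^{1-r}\text{ for infinitely many }r\}.
\]
Then $0\in W$ and $\dim_HW\le\gamma$. We claim that for every countable $Y\subset\R^d$ the set
\[
X(Y)=\{x\in[0,1)^d:|x-y|\in W\text{ for all }y\in Y\}
\]
has dimension at least $s$.

We may assume $Y\ne\emptyset$. List $Y$ as $y_1,y_2,\dots$, with each point repeated infinitely often. Let $\mu_0$ be Lebesgue measure on $[0,1/2)^d$. Suppose that $\mu_{i-1}$ has density at most $D_{i-1}$. Choose a very large $r=r_i$ and put $a=a(r)$. For each $(a-3)$-cube $Q$, choose a sphere centred at $y_i$ that passes within $2^{-a}$ of the centre of $Q$ and whose radius is a positive multiple of $2^{-a}$. The $2^{-r}$-neighbourhood of this sphere meets $Q$ in volume $\gtrsim2^{-r-a(d-1)}$. It meets any $g$-cube with $g\le r$ in volume $\lesssim2^{-r-g(d-1)}$.

Define $\mu_i$ by spreading the mass $\mu_{i-1}(Q)$ uniformly over the part of this neighbourhood inside $Q$. Then $D_i\lesssim D_{i-1}2^{r-a}$, and a $g$-cube has $\mu_i$-measure
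\[
\lesssim D_{i-1}2^{-a-g(d-1)}\quad\text{if }a-3\le g\le r,
\qquad\qquad
\lesssim D_{i-1}2^{r-a-gd}\quad\text{if }g\ge r .
\]
If $r_i$ is large enough, both bounds are at most $2^{-g(s-1/i)}$. Later steps do not change the masses of $g$-cubes with $g\le a(r_{i+1})-3$. So the weak limit $\mu$ is $s'$-Frostman for every $s'<s$. If $(r_i)$ grows fast enough, the support of $\mu$ lies within $2^{-r_i}$ of the support of $\mu_i$ for each $i$. It is then contained in $X(Y)$, which proves the claim.

By CH, enumerate all pairs consisting of an oracle and a positive integer as $(A_\alpha,k_\alpha)$, $\alpha<\omega_1$. Using the claim and \eqref{eq:pts}, recursively choose
\[
x_\alpha\in X(\{x_\beta:\beta<\alpha\})\qquad\text{with}\qquad\dim^{A_\alpha}(x_\alpha)>s-1/k_\alpha .
\]
The set $E=\{x_\alpha:\alpha<\omega_1\}$ has $\dim_HE\ge s$ by \eqref{eq:pts}, and $\Delta(E)\subset W$. Both equalities now follow from \eqref{eq:trivial}.
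\end{proof}

\end{document}
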